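\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Global Existence of Brownian Flows]{Global Existence of Brownian Flows without Curvature or Commutator Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study It\^{o} and Stratonovich equations on a complete Riemannian manifold
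whose noise fields have bounded covariant derivative and whose drift grows at
most linearly. We prove that the solution from any given point never explodes.
Nothing is assumed about curvature, volume, higher derivatives or commutators.
We then show that the solutions form a global flow of diffeomorphisms under an
integral test on the covering numbers of balls. For bounded coefficients the
test allows doubly exponential growth, and it is sharp. Thus It\^{o}'s existence
theorem for Lipschitz equations holds on every complete manifold, while Kunita's
flow theorem does not.
\end{abstract}
\subjclass[2020]{58J65 (primary), 60H10, 60L20}
\keywords{Stochastic flows, rough flows, non-explosion, Riemannian manifolds}
\maketitle
\tableofcontents

\section{Introduction}\label{sec.1}

\subsection{Overview}

Let $V_1,\dots,V_d$ and $b$ be smooth vector fields on $\R^n$, let $B$ be a
Brownian motion in $\R^d$, and consider the It\^{o} equation
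\begin{equation}
dY_t=\sum_{i=1}^dV_i(Y_t)\,dB^i_t+b(Y_t)\,dt. \label{e.ito}
\end{equation}
The following theorem is classical, see \cite{Ito} and \cite[Chapter 4]{Kunita}.

\begin{theorem}\label{thm.classical}
If the first derivatives of $V_1,\dots,V_d$ and $b$ are bounded, then
\begin{enumerate}
\item the solution from each initial point exists for all time, and
\item these solutions fit together into a flow of diffeomorphisms of $\R^n$.
\end{enumerate}
\end{theorem}

The statement makes sense on any complete Riemannian manifold $(M,g)$ once
derivatives are taken covariantly, and for ordinary differential equations it
remains true there \cite[Theorem 1.5]{Driver}. The purpose of this paper is to
determine what survives in the presence of noise. We show that item (1) holds on
every complete manifold. Item (2) holds unless the balls of $M$ grow extremely
fast, and we find the critical rate.

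The usual proofs apply It\^{o}'s formula to the distance function or to the
derivative of the flow, and both bring in curvature. For example, the criterion
of Li \cite[Corollary 5.2]{Li} for a continuous flow assumes non-explosion from
one point, a bound on $\nabla V_i$, and an inequality
\[
2g(\nabla_vb,v)+\sum_ig\big(R(V_i,v)V_i,v\big)\le c|v|^2 .
\]
The explicit non-explosion criteria on manifolds in that paper use lower bounds
on curvature, and \cite{Rak} works under bounded geometry. That items (1) and
(2) are different questions was discovered by Elworthy \cite{Elworthy}. Li and
Scheutzow \cite{LS} showed that (2) can fail for bounded smooth coefficients on
$\R^2$ when their derivatives are unbounded.

Our starting point is the paper \cite{Driver} of Driver, who used rough paths to
remove curvature from the problem. Similar results were found by Weidner
\cite{Weidner}. These theorems hold for every geometric rough path, but they
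require the commutators of the fields to be Lipschitz as well. For Brownian
motion they ask that both $\nabla V_i$ and $\nabla[V_i,V_j]$ be bounded. The
pathwise criteria in linear spaces \cite{Davie,BC,LY,Ying} also restrict
derivatives beyond the first.

We keep the scheme of Davie \cite{Davie}, Bailleul \cite{Bailleul} and Driver, in
which the solution is compared with products of flows of ordinary differential
equations. However, we leave out the L\'{e}vy area. Each halving of the mesh on
$[s,t]$ then costs an error of order $t-s$, and these errors are not summable.
The new ingredient is an exact cancellation. We join the coarse product to the
fine one by a curve whose velocity, pulled back to the initial point $m$, is a
martingale in the fixed inner product space $T_mM$. The length of this curve can
therefore be estimated with no knowledge of the geometry it passes through. The
martingale property comes from a rotation of two Gaussian vectors, much as in
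the Maurey--Pisier proof of Gaussian concentration \cite{Pisier}.

\subsection{Basic Notations}

\begin{notation}
Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n$
with Levi-Civita derivative $\nabla$ and distance $d(\cdot,\cdot)$. We fix
$o\in M$ and write $D(m,r)$ for the closed ball about $m$ and $D_r:=D(o,r)$. All
vector fields are smooth, and $e^X$ is the time one flow of $X$. Given
$V_1,\dots,V_d$ and $a\in\R^d$, let $V_a:=\sum_ia_iV_i$. We put
\[
|X|_M:=\sup_{m}|X(m)|,\qquad |\nabla X|_M:=\sup_{|v|=1}|\nabla_vX|,
\]
and let $|V|_M$ and $|\nabla V|_M$ be the suprema of $|V_a|_M$ and
$|\nabla V_a|_M$ over $|a|=1$. For maps $f_1,f_2:M\to M$, let
$d_M(f_1,f_2):=\sup_md(f_1(m),f_2(m))$. The norm in $L^q(\PP)$ is $\|\cdot\|_q$.
\end{notation}

We work with the Stratonovich equation
\begin{equation}
dY_t=\sum_{i=1}^dV_i(Y_t)\circ dB^i_t+Z(Y_t)\,dt. \label{e.sde}
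\end{equation}
On $M$, the \textbf{It\^{o} equation} (\ref{e.ito}) means Eq. (\ref{e.sde}) with
$Z=b-\frac12\sum_i\nabla_{V_i}V_i$.

\begin{ass}\label{ass.1}
There is $L\in[1,\infty)$ such that $|\nabla V|_M\le L$ and
\[
|V_a(m)|\vee|Z(m)|\le L\big(1+d(o,m)\big)\quad\forall~m\in M\text{ and }|a|=1.
\]
\end{ass}

A field with bounded covariant derivative grows at most linearly. So Assumption
\ref{ass.1} covers both It\^{o} and Stratonovich equations with Lipschitz
coefficients.

\begin{definition}
Eq. (\ref{e.sde}) is \textbf{complete} if, for each $m\in M$, the solution
started at $m$ almost surely exists for all time. It is \textbf{strongly
complete} if in addition the solution has a version which is jointly continuous
on $[0,\infty)\times M$. It has a \textbf{global flow} if there is a random
$\varphi\in C([0,\infty)^2\times M,M)$ such that each $\varphi_{t,s}$ is a
diffeomorphism, $\varphi_{t,s}\circ\varphi_{s,r}=\varphi_{t,r}$ for all $r,s,t$,
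and $t\mapsto\varphi_{t,0}(m)$ solves Eq. (\ref{e.sde}) for each $m$.
\end{definition}

\begin{notation}[Size of balls]
Let $\mathcal N(K,\varepsilon)$ be the least number of closed balls of radius
$\varepsilon$ in $M$ needed to cover $K$, and let
\[
A(r):=16+r+\sup_{0<\varepsilon\le1}\varepsilon^n\mathcal N(D_r,\varepsilon).
\]
\end{notation}

The function $A$ is finite and non-decreasing, and it plays the role of the
volume of $D_r$. [The term $16+r$ is only a normalization. In particular
$\log\log A\ge1$.]

\subsection{Statement of the Main Results}

\begin{theorem}[Global existence]\label{thm.A}
Under Assumption \ref{ass.1}, Eq. (\ref{e.sde}) is complete. Moreover, for each
$q\ge1$ there is $C=C(q,d,L)$ such that the solution started at $m$ satisfies
\begin{equation}
\E\sup_{t\le T}\big(1+d(o,Y_t)\big)^q\le Ce^{CT}\big(1+d(o,m)\big)^q
\quad\forall~T\ge0. \label{e.moments}
\end{equation}
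\end{theorem}

The constant depends neither on $M$ nor on its dimension. For flows the geometry
does matter, but only through two logarithms.

\begin{theorem}[Global flows]\label{thm.B}
Suppose that Assumption \ref{ass.1} holds and that either
\begin{equation}
\int_1^\infty\frac{dr}{r\log\log A(r)}=\infty, \label{e.test1}
\end{equation}
or
\begin{equation}
|V|_M+|Z|_M<\infty\quad\text{and}\quad
\int_1^\infty\frac{dr}{\log\log A(r)}=\infty. \label{e.test2}
\end{equation}
Then Eq. (\ref{e.sde}) has a global flow.
\end{theorem}

The test in Eq. (\ref{e.test2}) cannot be improved, even for It\^{o} equations
without drift.

\begin{theorem}[Sharpness]\label{thm.C}
Let $G:[0,\infty)\to[1,\infty)$ be non-decreasing with
$\int_1^\infty dr/G(r)<\infty$. Then there are a complete metric on $\R^7$ and
orthonormal vector fields $V_1,\dots,V_4$ such that
\begin{enumerate}
\item $\log\log A(r)\le G(r)$ for all large $r$,
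\item $|\nabla V|_M<\infty$, and
\item the It\^{o} equation $dY=\sum_iV_i(Y)\,dB^i$ is not strongly complete.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm.C} also shows that Theorem \ref{thm.A} cannot follow from a
non-explosion theorem valid for all rough paths, since its null set must depend
on $m$. One case is left open. The Stratonovich drift $Z$ in Theorem \ref{thm.C}
is bounded but $\nabla Z$ is not. We do not know whether a condition on $A$ is
still needed in Theorem \ref{thm.B} when $|\nabla Z|_M<\infty$.
\end{remark}

\subsection{Examples}

\begin{example}
On $\R^n$, linear growth of the coefficients of Eq. (\ref{e.ito}) already
prevents explosion. This is false on manifolds. Take a complete manifold on
which Brownian motion explodes \cite{Azencott}, embed it isometrically in $\R^d$,
and let $V_i$ be the tangential part of the $i$-th coordinate vector. Then
$|V|_M\le1$, and Eq. (\ref{e.ito}) with $b=0$ is solved by Brownian motion on $M$.
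So the bound on $\nabla V$ cannot be dropped from Theorem \ref{thm.A}.
\end{example}

The next three results are proved in Section \ref{sec.6}.

\begin{corollary}\label{cor.ricci}
If $\operatorname{Ric}\ge-C(1+d(o,\cdot))^p$ for some $C,p<\infty$, then every
equation satisfying Assumption \ref{ass.1} has a global flow.
\end{corollary}

Here $p$ is arbitrary, although Brownian motion on $M$ may explode as soon as
$p>2$.

\begin{proposition}\label{pro.frame}
Let $E_1,\dots,E_n$ be a global orthonormal frame on $M$ whose brackets
$[E_i,E_j]$ are bounded. If $V_i=E_i$ for $1\le i\le d\le n$ and $Z$ grows at
most linearly, then Eq. (\ref{e.sde}) has a global flow.
\end{proposition}

\begin{corollary}[Cartan's rolling map]\label{cor.cartan}
If the curvature tensor of $M$ is bounded, then the Stratonovich equation driven
by the standard horizontal vector fields has a global flow on the orthogonal
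frame bundle $O(M)$.
\end{corollary}

For Brownian motion, the corresponding results in \cite[Section 1.4]{Driver}
require, in addition, bounds on the derivatives of the structure functions and
on $\nabla R$, respectively.

\section{A metric space Trotter bound}\label{sec.2}

In this section $M$ may be any metric space and nothing is random. The argument
is a variant of the Trotter bounds in \cite{Bailleul} and
\cite[Section 2]{Driver}. The difference is that we group many cells together
before comparing two consecutive levels, which leaves room for cancellation.

\begin{notation}[Cells and windows]
For $j\ge0$, a \textbf{cell} of level $j$ is an interval
$[i2^{-j},(i+1)2^{-j}]\subset[0,1]$ with $i\in\mathbb Z$. Let
\[
N_j:=2^{\lfloor j/3\rfloor}\quad\text{and}\quad
\tau_j:=N_j2^{-j}=2^{-\lceil2j/3\rceil}.
\]
Let $\W_j$ be the set of cells of length $\tau_j$, which we call the
\textbf{windows} of level $j$. The endpoints of a window $W$ are $W^-<W^+$.
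\end{notation}

Each $W\in\W_j$ consists of $N_j$ cells of level $j$. Since $\tau_0=1$ and
$\tau_j/\tau_{j+1}\in\{1,2\}$, the partition $\W_{j+1}$ refines $\W_j$, and every
cell is a window of some level.

Suppose that to each cell $I$ are attached maps $\mu_I,\nu_I:M\to M$ such that,
for some constants $H$ and $L$,
\begin{equation}
\Lip(\nu_I)\le e^{H|I|^{5/12}},\quad d_M(\nu_I,Id)\le H|I|^{5/12},\quad
d_M(\mu_I,\nu_I)\le L|I|. \label{e.hyp}
\end{equation}
If $W$ is the union of consecutive cells $I_1,\dots,I_N$ of level $j$, let
$\nu^j_W:=\nu_{I_N}\circ\dots\circ\nu_{I_1}$, and define $\mu^j_W$ in the same
way. The error made by one refinement is
\begin{equation}
\Delta^j_W(m):=d\big(\nu^{j+1}_W(m),\nu^j_W(m)\big)\quad\text{for }W\in\W_j.
\label{e.Delta}
\end{equation}

\begin{lemma}[Trotter bound]\label{lem.trotter}
Let $J\ge0$, $m\in M$ and $y_u:=\mu^J_{[0,u]}(m)$. If $s<t$ lie in
$\tau_J\mathbb Z\cap[0,1]$ and $\Theta:=80H(t-s)^{1/8}$, then
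\[
d(y_s,y_t)\le\Theta+e^{\Theta}\Big[L(t-s)+\sum_{j<J}\
\sum_{W\in\W_j,\,W\subset[s,t]}\Delta^j_W(y_{W^-})\Big].
\]
\end{lemma}

\begin{proof}
Let $\ell_j:=2H2^{-j/12}$, so that $2N_jH2^{-5j/12}\le\ell_j$. By Eq.
(\ref{e.hyp}), a composition of at most $2N_j$ maps $\nu_I$ of level $j$ or $j+1$
has Lipschitz constant at most $e^{\ell_j}$ and moves points by at most $\ell_j$.

If $W$ is divided into consecutive intervals $W_1,\dots,W_p$ and
$f_1,\dots,f_p$ are maps of $M$, the triangle inequality gives
\[
d\big(y_{W^+},f_p\circ\dots\circ f_1(y_{W^-})\big)\le\sum_{i=1}^p
\Lip(f_p\circ\dots\circ f_{i+1})\,d\big(y_{W_i^+},f_i(y_{W_i^-})\big).
\]
For $W\in\W_j$ with $j\le J$, put $E_j(W):=d(y_{W^+},\nu^j_W(y_{W^-}))$. Dividing
$W\in\W_J$ into cells of level $J$ shows that $E_J(W)\le e^{\ell_J}L|W|$. For
$j<J$, dividing $W\in\W_j$ into windows of level $j+1$ shows that
\[
E_j(W)\le\Delta^j_W(y_{W^-})+e^{\ell_j}\sum_{U\in\W_{j+1},\,U\subset W}E_{j+1}(U).
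\]
By downward induction on $j$,
\begin{equation}
E_j(W)\le\exp\Big(\sum_{i\ge j}\ell_i\Big)\Big[L|W|+\sum_{j\le i<J}\
\sum_{U\in\W_i,\,U\subset W}\Delta^i_U(y_{U^-})\Big]. \label{e.Ej}
\end{equation}

Let $j_*$ be the least $j$ with $\tau_j\le t-s$. Divide $[s,t]$ into the maximal
cells that it contains. There are at most two of each length, and each is a
window $W$ of some level $j\in[j_*,J]$. For such a window,
$d(y_{W^-},y_{W^+})\le\ell_j+E_j(W)$. Finally,
$2^{-j_*/12}\le(2\tau_{j_*})^{1/8}$ implies $2\sum_{j\ge j_*}\ell_j\le\Theta$.
Summing over the maximal cells and using Eq. (\ref{e.Ej}) completes the proof.
\end{proof}

\section{Estimates for one refinement}\label{sec.3}

\begin{ass}\label{ass.2}
In this section $V_1,\dots,V_d$ and $Z$ are supported in a compact set $K$, and
$|V|_M$, $|\nabla V|_M$ and $|Z|_M$ are at most $L$.
\end{ass}

Unless stated otherwise, constants depend only on $d$ and $L$. For a
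diffeomorphism $f$ and a vector field $X$, let
$f^*X(m):=(f_{*m})^{-1}X(f(m))$. We use the elementary bounds
\begin{equation}
|e^{\pm X}_*v|\le e^{|\nabla X|_M}|v|,\quad d_M(e^X,Id)\le|X|_M,\quad
|[V_a,V_b]|_M\le2L^2|a||b|. \label{e.basic}
\end{equation}
The first is Gronwall's inequality, and the last follows from
$[X,Y]=\nabla_XY-\nabla_YX$. For a cell $I=[s,t]$, let
\[
\nu_I:=e^{V_{B_t-B_s}}\quad\text{and}\quad\mu_I:=e^{(t-s)Z}\circ\nu_I .
\]
These maps satisfy Eq. (\ref{e.hyp}) with the almost surely finite constant
\begin{equation}
H:=L\sup_{0\le s<t\le1}\frac{|B_t-B_s|}{(t-s)^{5/12}}. \label{e.H}
\end{equation}

\subsection{The cancellation}

\begin{lemma}\label{lem.key}
For $a,b\in\R^d$ and $0\le\lambda\le1$, let
\[
c^\lambda_{a,b}:=e^{(1-\lambda)V_b}\circ e^{V_{a+\lambda b}}\quad\text{and}\quad
U^\lambda_{a,b}(m):=\big((c^\lambda_{a,b})_{*m}\big)^{-1}\partial_\lambda c^\lambda_{a,b}(m)\in T_mM .
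\]
Then $|U^\lambda_{a,b}|_M\le L^2|a||b|e^{L(|a|+|b|)}$. If $a$ and $b$ are
independent centered Gaussian vectors with the same law, then
\[
\E\,U^\lambda_{a,b}(m)=0\quad\text{for all }m\in M\text{ and }\lambda\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $z:=a+\lambda b$ and $X_\sigma:=(e^{\sigma V_z})^*V_b$. The variation of
constants formula (see, for example, \cite[Corollary 2.24]{DriverLog}) states
that
\begin{equation}
\big(e^{V_z}_{*m}\big)^{-1}\partial_\lambda e^{V_z}(m)=\int_0^1X_\sigma(m)\,d\sigma.
\label{e.duhamel}
\end{equation}
Differentiating the factor $e^{(1-\lambda)V_b}$ contributes $-X_1$ to
$U^\lambda_{a,b}$. Since
$\partial_\sigma X_\sigma=(e^{\sigma V_z})^*[V_z,V_b]$ and $[V_z,V_b]=[V_a,V_b]$,
an integration by parts gives
\begin{equation}
U^\lambda_{a,b}=\int_0^1X_\sigma\,d\sigma-X_1
=-\int_0^1\sigma\,(e^{\sigma V_z})^*[V_a,V_b]\,d\sigma. \label{e.U}
\end{equation}
The bound now follows from Eq. (\ref{e.basic}).

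Let $w:=b-\lambda a$. Then $[V_z,V_w]=(1+\lambda^2)[V_a,V_b]$, so for fixed $z$
the right side of Eq. (\ref{e.U}) is linear in $w$. In the Gaussian case $w$ is
centered and uncorrelated with $z$, hence independent of $z$. Therefore the mean
vanishes.
\end{proof}

Let $W\in\W_j$ and $N=N_j$. For $1\le k\le N$, let $a_k$ and $b_k$ be the
increments of $B$ over the first and second halves of the $k$-th cell of level
$j$ in $W$.

\begin{proposition}\label{pro.refine}
For all $m\in M$,
\begin{equation}
\Delta^j_W(m)\le L^2e^{4H}\sum_{k=1}^N|a_k||b_k|. \label{e.crude}
\end{equation}
Moreover, there is $C_0\ge1$ such that
\begin{equation}
\|\Delta^j_W(m)\|_q\le C_0q^2\,2^{-j/6}\tau_j\quad\text{for }2\le q\le2/\tau_j.
\label{e.fine}
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell:=\sum_k(|a_k|+|b_k|)$, so that $L\ell\le2H$. Let $F^\lambda_0:=Id$ and
$F^\lambda_k:=c^\lambda_{a_k,b_k}\circ F^\lambda_{k-1}$. Then
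$F^0_N=\nu^{j+1}_W$ and $F^1_N=\nu^j_W$. By Eq. (\ref{e.basic}), the
differentials of $F^\lambda_k$ and of its inverse are bounded by
$\exp(L\sum_{i\le k}(|a_i|+|b_i|))$. The chain rule gives
\[
\partial_\lambda F^\lambda_N(m)=(F^\lambda_N)_*\sum_{k=1}^N\xi^\lambda_k,
\quad\text{where}\quad
\xi^\lambda_k:=\big((F^\lambda_{k-1})^*U^\lambda_{a_k,b_k}\big)(m)\in T_mM .
\]
We bound the distance by the length of the curve
$\lambda\mapsto F^\lambda_N(m)$ and find
\begin{equation}
\Delta^j_W(m)\le e^{L\ell}\int_0^1\Big|\sum_k\xi^\lambda_k\Big|\,d\lambda,
\qquad|\xi^\lambda_k|\le L^2e^{L\ell}|a_k||b_k|. \label{e.length}
\end{equation}
This proves Eq. (\ref{e.crude}).

The map $F^\lambda_{k-1}$ depends only on the pairs $(a_i,b_i)$ with $i<k$. So by
Lemma \ref{lem.key}, for each fixed $\lambda$ the vectors $\xi^\lambda_k$ are
martingale differences in $T_mM$. Burkholder's inequality for Hilbert space
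valued martingales \cite{Burkholder}, followed by Minkowski's inequality, gives
\[
\Big\|\sum_k\xi^\lambda_k\Big\|_{2q}\le(2q-1)\Big(\sum_k\|\xi^\lambda_k\|_{2q}^2\Big)^{1/2}.
\]
The variable $\ell$ is a $\sqrt{\tau_j}$-Lipschitz function of a standard Gaussian
vector, and $\E\ell\le\sqrt{2d}\,N2^{-j/2}\le\sqrt{2d}$. By Gaussian
concentration,
\[
\|e^{L\ell}\|_{4q}\le\exp\big(L\sqrt{2d}+2L^2q\tau_j\big)\le C.
\]
Also $\||a_k||b_k|\|_{4q}\le Cq2^{-j}$, and hence
$\|\xi^\lambda_k\|_{2q}\le Cq2^{-j}$. H\"{o}lder's inequality in Eq.
(\ref{e.length}) now yields
$\|\Delta^j_W(m)\|_q\le Cq^2\sqrt N\,2^{-j}=Cq^2\tau_j/\sqrt{N_j}$, which gives
Eq. (\ref{e.fine}).
\end{proof}

\subsection{Uniform estimates}

Let
\[
\Sigma:=\sum_{j\ge0}\frac1{\tau_j}\max_{W\in\W_j}\ \sup_{m\in M}\Delta^j_W(m).
\]

\begin{proposition}\label{pro.uniform}
Almost surely $\Sigma<\infty$. Moreover, there is an almost surely finite random
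variable $\Xi$, depending only on $B$, $d$ and $L$, with the following property.
If $A\ge16$ and $\mathcal N(K,\varepsilon)\le A\varepsilon^{-n}$ for
$0<\varepsilon\le1$, then
\[
\PP\big(\Sigma>\Xi\log\log A\big)\le C(n,d,L)\,A^{-2}.
\]
\end{proposition}

\begin{proof}
For $W\in\W_j$, the quantity $\tau_j^{-1}\sum_k(|a_k|^2+|b_k|^2)$ is the average
of $2N_j$ independent $\chi^2_d$ variables. It exceeds $2d$ with probability at
most $e^{-cN_j}$. There are at most $2^j$ windows of level $j$, so by the
Borel--Cantelli lemma the supremum $Q$ of these quantities over all $j$ and $W$
is almost surely finite. By Eq. (\ref{e.crude}), every term of $\Sigma$ is at
most $L^2e^{4H}Q$.

For each $j$, cover $K$ by at most $A2^{jn}$ balls of radius $2^{-j}$. Call the
level $j$ \textbf{bad} if $\Delta^j_W(m)>2^{-j/12}\tau_j$ for some $W\in\W_j$ and
some center $m$. The function $\Delta^j_W$ is $2e^{2H}$-Lipschitz and vanishes off
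$K$, and $2^{-j}\le2\cdot2^{-j/3}\tau_j$. So if $j$ is not bad, the $j$-th term of
$\Sigma$ is at most $5e^{2H}2^{-j/12}$.

Let $q_j:=(eC_0)^{-1/2}2^{j/24}$, and note that $q_j\le2/\tau_j$. Choose
$C_1=C_1(d,L)$ so that $j\ge C_1\log\log A$ implies $q_j\ge6\log A$. For such
$j$, Eq. (\ref{e.fine}) and Markov's inequality give
\[
\PP(j\text{ is bad})\le2^j\cdot A2^{jn}\cdot e^{-q_j}
\le A^{-2}\,2^{j(n+1)}e^{-q_j/2}.
\]
These bounds sum to at most $C(n,d,L)A^{-2}$. Hence almost surely only finitely
many levels are bad, and $\Sigma<\infty$. If no level $j\ge C_1\log\log A$ is
bad, then
\[
\Sigma\le(1+C_1\log\log A)L^2e^{4H}Q+90e^{2H}.
\]
So we may take $\Xi:=(1+C_1)L^2e^{4H}Q+90e^{2H}$.
\end{proof}

Under Assumption \ref{ass.2}, Eq. (\ref{e.sde}) has a global flow $\varphi$, see
\cite[Chapter 4]{Kunita}. By a \textbf{trajectory} we mean a path
$y_u=\varphi_{u,0}(m)$. Since $\varphi_{s,0}$ is onto, a trajectory passes through
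every point of $M$ at every time $s$.

\begin{theorem}[Pathwise bound]\label{thm.path}
Almost surely, for every trajectory $y$ and all $0\le s<t\le1$,
\begin{equation}
d(y_s,y_t)\le\Theta+e^{\Theta}\Big[L(t-s)+\sum_{j\ge0}\
\sum_{W\in\W_j,\,W\subset[s,t]}\Delta^j_W(y_{W^-})\Big], \label{e.path}
\end{equation}
where $\Theta=80H(t-s)^{1/8}$. The double sum is at most $(t-s)\Sigma$.
\end{theorem}

\begin{proof}
We first recall why the products $\mu^J$ converge to the flow. Embed $M$ properly
in a Euclidean space and extend the fields smoothly with compact support. By
Taylor's formula, one step $e^{hZ}\circ e^{V_{B_h}}$ differs from $\varphi_{h,0}$
by $O(h)$ in $L^2$, and the mean of the difference is $O(h^2)$, uniformly in the
initial point. By Milstein's convergence theorem
\cite[Chapter 1, Theorem 1.1]{MT}, these local orders imply a global $L^2$ error
of order $h^{1/2}$. [The constants here depend on higher derivatives, but they
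play no further role.] Consequently, almost surely,
$\mu^J_{[0,u]}(m)\to\varphi_{u,0}(m)$ for all dyadic $u$ and all $m$ in a
countable dense set.

For such $m$ and dyadic $s<t$, let $J\to\infty$ in Lemma \ref{lem.trotter}. Each
$\Delta^j_W$ is continuous and $\sum_j\sum_W\sup_m\Delta^j_W(m)\le\Sigma<\infty$,
so dominated convergence gives Eq. (\ref{e.path}). The same argument extends it
to all $m$. Approximating $[s,t]$ from inside extends it to all $s<t$. The last
assertion holds because $[s,t]$ contains at most $(t-s)/\tau_j$ windows of level
$j$.
\end{proof}

\section{Proofs of Theorems \ref{thm.A} and \ref{thm.B}}\label{sec.4}

\subsection{Localization}

By the conformal change of metric in Lemma \ref{lem.conformal}, it suffices to
treat bounded coefficients. More precisely, we assume that $|V|_M$,
$|\nabla V|_M$ and $|Z|_M$ are at most $L$. We must prove completeness together
with the bound
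\begin{equation}
\E\exp\Big(\beta\sup_{t\le T}d(m,Y_t)\Big)\le Ce^{CT},\qquad C=C(\beta,d,L),
\label{e.exp}
\end{equation}
for every $\beta>0$, and we must construct a global flow under Eq.
(\ref{e.test2}). Indeed, by that lemma, Eq. (\ref{e.exp}) for the new metric with
$\beta=2q$ implies Eq. (\ref{e.moments}) for the old one. Likewise, Eq.
(\ref{e.test1}) for the old metric implies Eq. (\ref{e.test2}) for the new one.

Let $\chi_k$ be the cutoff functions of Lemma \ref{lem.cutoff}. After replacing
$L$ by $7L$, the fields $\chi_kV_i$ and $\chi_kZ$ satisfy Assumption \ref{ass.2}
for every $k$, with $K=D_{k+1}$. Let $\varphi^k$ be their flow. We use the
standard locality of stochastic flows \cite[Section 4.7]{Kunita}: almost surely,
for $k\le k'$, a path in the interior of $D_k$ is a piece of a trajectory of
$\varphi^k$ if and only if it is a piece of a trajectory of $\varphi^{k'}$. Also,
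$\varphi^k_{t,0}(m)$ agrees with the solution of Eq. (\ref{e.sde}) for as long as
it remains in the interior of $D_k$.

\subsection{Proof of Theorem \ref{thm.A}}

Fix $k$ and $m$. Let $y_t:=\varphi^k_{t,0}(m)$ and
$\sigma:=\inf\{t:d(m,y_t)\ge1\}$. For $0<\delta\le1$, let $X_\delta$ be the
double sum in Eq. (\ref{e.path}) for the interval $[0,\delta]$. The point
$y_{W^-}$ is independent of the increments of $B$ in $W$. Therefore Eq.
(\ref{e.fine}) with $q=2$ gives
\[
\E X_\delta\le4C_0\delta\sum_{j\ge0}2^{-j/6}=C\delta .
\]
If $\sigma\le\delta$ and $80H\delta^{1/8}\le1/2$, then Eq. (\ref{e.path}) forces
$L\delta+X_\delta\ge1/4$. Thus
\[
\PP(\sigma\le\delta)\le\PP\big(80H\delta^{1/8}>1/2\big)+C\delta .
\]
The right side depends only on $\delta$, $d$ and $L$, and it tends to zero with
$\delta$. Since $\E e^{-\lambda\sigma}\le\PP(\sigma\le\delta)+e^{-\lambda\delta}$,
there is $\lambda=\lambda(\beta,d,L)$ such that
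$\E e^{-\lambda\sigma}\le e^{-\beta-1}$ for all $k$ and $m$.

Apply the strong Markov property at the successive times at which $y$ has moved
a further unit distance. This gives
\[
\PP\Big(\sup_{t\le T}d(m,y_t)\ge i\Big)\le e^{\lambda T}e^{-(\beta+1)i}
\quad\text{for }i=0,1,2,\dots.
\]
When $k>d(o,m)+i$, the left side is the probability that the solution of Eq.
(\ref{e.sde}) reaches distance $i$ from $m$ by time $T$. Closed balls are compact,
so letting $i\to\infty$ shows that this solution does not explode. Summing over
$i$ gives Eq. (\ref{e.exp}). \qed

\subsection{Proof of Theorem \ref{thm.B}}

Let $v_k:=\log\log A(k+1)\ge1$. By Eq. (\ref{e.test2}), $\sum_k1/v_k=\infty$. Let
$\Sigma_k$ be the variable $\Sigma$ associated with $\chi_kV$. Since
$A(k+1)\ge k$, Proposition \ref{pro.uniform} gives
$\PP(\Sigma_k>\Xi v_k)\le Ck^{-2}$, where $\Xi$ does not depend on $k$. So almost
surely $\Sigma_k\le\Xi v_k$ for all $k$ beyond some $k_0$. By Theorem
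\ref{thm.path}, every trajectory $y$ of $\varphi^k$ with $k\ge k_0$ then
satisfies
\[
d(y_s,y_t)\le80H(t-s)^{1/8}+e^{80H}(L+\Xi v_k)(t-s)\quad\text{for }0\le s<t\le1 .
\]
Hence there is a random $c>0$, independent of $k$, such that $d(y_s,y_t)\ge1$
implies $t-s\ge c/v_k$.

Let $r\ge k_0$ be an integer and choose $R$ with $\sum_{k=r+2}^Rc/v_k>1$. Suppose
that a trajectory of $\varphi^R$ visits both $D_r$ and $M\setminus D_{R-1}$ during
$[0,1]$, in either order. Then it crosses the annuli
$\{k-2\le d(o,\cdot)\le k-1\}$, $r+2\le k\le R$, during non-overlapping time
intervals. During the $k$-th crossing it is a trajectory of $\varphi^k$, so that
crossing lasts at least $c/v_k$. This contradicts the choice of $R$. Therefore
\[
\varphi^R_{t,s}(D_r)\subset D_{R-1}\quad\text{for all }s,t\in[0,1].
\]
By locality, $\varphi^{k}=\varphi^R$ on $[0,1]^2\times D_r$ for every $k\ge R$.

As $r$ was arbitrary, $\varphi:=\lim_k\varphi^k$ exists on $[0,1]^2\times M$, and
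the limit is attained on each compact set. So $\varphi$ is continuous,
multiplicative and smooth in $m$, and it solves Eq. (\ref{e.sde}). In particular
$\varphi_{s,t}$ is a smooth inverse of $\varphi_{t,s}$. Repeating the construction
on each interval $[i,i+1]$ and composing gives a global flow. \qed

\section{Proof of Theorem \ref{thm.C}}\label{sec.5}

As in the example of Li and Scheutzow \cite{LS}, different initial points will
see different coefficients, and at each stage we keep those points whose
coefficients happen to suit the noise. Because $\nabla V$ must stay bounded, a
single length scale can produce only a bounded speed. We therefore use $S$ scales
at once. This gives a speed of order $S$ and needs about $\exp(e^{CS})$ choices,
which matches Proposition \ref{pro.uniform}.

\subsection{Large Stratonovich integrals}

In this subsection $B$ is a two-sided Brownian motion in $\R^3$ with $B_0=0$, and
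$\nabla':=(\partial_2,\partial_3)$. Fix smooth functions $\beta:\R\to[0,1]$ and
$\psi:\R^2\to[0,1]$. We require that $\beta$ be supported in $(-1,1)$ with
$\int\beta=1$, and that $\psi$ equal $1$ on the unit disc and be supported in the
disc of radius $2$. Let
\[
\eta(x):=\beta(x_1)\psi(x_2,x_3)\quad\text{and}\quad
\eta_{\varepsilon,c}(x):=\varepsilon\,\eta\big((x-c)/\varepsilon\big).
\]
For $S\in\mathbb N$, consider the pairs $(\varepsilon,c)$ with
\begin{equation}
\varepsilon\in\{8^{-j}:S<j\le2S\},\qquad c\in\tfrac{\varepsilon}{10}\mathbb Z^3,
\qquad|c|\le S. \label{e.pairs}
\end{equation}
Let $\mathcal F_S$ be the family of those sums $\omega=\sum\eta_{\varepsilon,c}$,
taken over sets of such pairs, which satisfy
\begin{equation}
\sup|\omega|\le8^{-S}\quad\text{and}\quad\sup|\nabla'\omega|\le\sup|\nabla'\eta|.
\label{e.family}
\end{equation}
No bound is imposed on $\partial_1\omega$. Counting the pairs shows that
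$\log\#\mathcal F_S\le8^{7S}$ for large $S$.

\begin{lemma}\label{lem.link}
There is a constant $\gamma\ge1$ such that the following holds for all large $S$.
Let $\alpha$ be a smooth function which equals $1$ on an interval $I\subset[0,1]$
of length $\gamma/S$. Then, with probability at least $1-2^{-S}$, every number in
$[0,2]$ lies within $1/4$ of one of the integrals
\[
X(\omega):=\int_0^1\alpha(t)\,\omega(B_t)\circ dB^1_t,\qquad\omega\in\mathcal F_S .
\]
\end{lemma}

\begin{proof}
Call a time interval $[u,u+\varepsilon^2]$ \textbf{good} if the rescaled path
$\tilde B_t:=(B_{u+\varepsilon^2t}-B_u)/\varepsilon$ satisfies
\[
|\tilde B_t-20te_1|\le\tfrac1{10}\ \text{ for }t\in[0,1],\qquad
|\tilde B_t-10e_1|\ge9\ \text{ for }t\notin[0,1].
\]
The probability $p_0$ of this event does not depend on $u$ or $\varepsilon$. It
is positive because $B$ is transient. Let $\gamma:=8/p_0$.

The probability that $|\tilde B_t-10e_1|<9$ for some $|t|\ge i$ is $O(i^{-1/2})$.
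So, up to an error of that probability, goodness depends only on the increments
of $\tilde B$ in $[-i,i]$. It follows that the goodness events of
$[u,u+\varepsilon^2]$ and of its translate by $i\varepsilon^2$ have covariance
$O(i^{-1/2})$. Place $n_\varepsilon:=\lfloor|I|/\varepsilon^2\rfloor$ consecutive
intervals of length $\varepsilon^2$ in $I$. By Chebyshev's inequality, at least
$p_0n_\varepsilon/2$ of them are good, except with probability
$Cn_\varepsilon^{-1/2}$. For $\varepsilon$ as in Eq. (\ref{e.pairs}), this
probability is at most $C\sqrt S\,8^{-S}$.

Hence, for large $S$, the following holds with probability at least $1-2^{-S}$.
We have $\sup_{[0,1]}|B|\le S-1$, and the lengths of the good intervals of all $S$
scales add up to at least $S\cdot\frac{p_0}2\cdot\frac{|I|}2=2$. We work on this
event.

To a good interval $[u,u+\varepsilon^2]$ attach a point
$c\in\frac\varepsilon{10}\mathbb Z^3$ within $\varepsilon/10$ of
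$B_u+10\varepsilon e_1$. Then $|c|\le S$. During the interval, $B$ stays within
$\varepsilon/5$ of the line $c+\R e_1$, crosses the slab
$|x_1-c_1|\le\varepsilon$ from left to right, and at the middle time is within
$\varepsilon/5$ of $c$. At all times outside the interval it is farther than
$8\varepsilon$ from $c$. The function $\eta_{\varepsilon,c}$ is supported within
$3\varepsilon$ of $c$, and within $\varepsilon$ of the line it depends only on
$x_1$. By the locality of stochastic integrals and the Stratonovich chain rule,
\[
X(\eta_{\varepsilon,c})=\int_\R\varepsilon\beta\big((x_1-c_1)/\varepsilon\big)\,dx_1=\varepsilon^2 .
\]
[Only finitely many intervals and pairs occur, so one null set suffices.]

We claim that every sum of functions attached to distinct good intervals belongs
to $\mathcal F_S$. Two centers of the same scale $\varepsilon$ are more than
$7\varepsilon$ apart, so the corresponding functions have disjoint supports. This
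gives the first bound in Eq. (\ref{e.family}). Each point in the support of
$\nabla'\eta_{\varepsilon,c}$ has distance between $4\varepsilon/5$ and
$16\varepsilon/5$ from the range of $B$. These ranges of distances are disjoint
for different scales. So the functions $\nabla'\eta_{\varepsilon,c}$ have pairwise
disjoint supports, which gives the second bound.

Now add the functions one at a time. The integral $X$ increases from $0$ to at
least $2$ in steps smaller than $1/4$, and the lemma follows.
\end{proof}

\subsection{The manifold}

Let $S_k:=\lfloor G(k/3)/20\rfloor$ and $T_k:=\gamma/S_k$ for large $k$. Since
$1/G$ is non-increasing and integrable, $S_k/k\to\infty$ and the $T_k$ are
summable. Choose $k_0\ge2$ so that $4\sum_{k\ge k_0}T_k\le1$ and so that, for
every $k\ge k_0$, we have $S_k\ge k$ and $S_k$ is large enough for the preceding
subsection. Below, $k$ ranges over the integers $k\ge k_0$. Let
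\[
t_{k_0}:=0,\quad t_{k+1}:=t_k+4T_k,\quad K_k:=\#\mathcal F_{S_k},\quad
\lambda_{k_0-1}:=1,\quad\lambda_k:=6K_k\lambda_{k-1}.
\]
Choose smooth functions from $\R$ to $[0,1]$ as follows.
\begin{enumerate}
\item $\kappa_k=0$ on $(-\infty,t_k]$ and $\kappa_k=1$ on $[t_k+T_k,\infty)$.
\item $\alpha_k$ is supported in $(t_k+T_k,t_{k+1})$, equals $1$ on
$[t_k+2T_k,t_k+3T_k]$, and satisfies $|\alpha_k'|\le2/T_k$.
\item $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$.
\item $\chi$ is supported in $(-1,2)$ and equals $1$ on $[-1/2,3/2]$.
\item $\varrho$ is supported in $(0,1)$ and equals $1$ on $[1/3,2/3]$.
\end{enumerate}
Let $(\omega_{k,i})_{i\in\mathbb Z}$ be a $K_k$-periodic enumeration of
$\mathcal F_{S_k}$. On $\R^7$, with coordinates
$(x,y,z,\theta,p)\in\R^3\times\R^4$, define
\begin{align*}
w&:=\sum_k\alpha_k(\theta)\,\chi(z-k)\sum_{i\in\mathbb Z}\varrho(\lambda_kp-i)\,\omega_{k,i}(x),\\
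f&:=\prod_k(6K_k)^{\kappa_k(\theta)\zeta(z-k)}.
\end{align*}
The sum and the product are locally finite, and the terms of the sum have
disjoint supports. We have $|w|\le1\le f$, and $f\le\lambda_k$ where $z\le k-1$.
Moreover $f=\lambda_k$ near the support of the $k$-th term of $w$.

Let $g$ be the metric for which the fields
\begin{gather*}
V_1:=\partial_{x_1}+w\,\partial_z,\quad V_2:=\partial_{x_2},\quad
V_3:=\partial_{x_3},\quad V_4:=e^{-2\theta}\partial_y,\\
E_5:=\partial_z,\quad E_6:=\partial_\theta,\quad E_7:=f^{-1}\partial_p
\end{gather*}
form an orthonormal frame, and let $o$ be the origin.

\begin{proof}[Proof of Theorem \ref{thm.C}]
(1) \textbf{Size of balls.} Along a unit speed curve, $|\dot x|$, $|\dot\theta|$
and $|\dot p|$ are at most $1$, while $|\dot z|\le2$ and
$|\dot y|\le e^{2|\theta|}$. So $D_r$ lies in the box where $|y|\le re^{2r}$ and
the other coordinates are at most $2r$ in absolute value. In particular $g$ is
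complete. Let $r$ be large and $k:=\lfloor3r\rfloor$. On this box the coordinate
fields have length at most $e^{4r}\lambda_k$. Therefore
\[
\mathcal N(D_r,\varepsilon)\le(Cre^{6r}\lambda_k/\varepsilon)^7
\quad\text{for }\varepsilon\le1.
\]
We have $\log\lambda_k\le k(8^{7S_k}+\log6)$, $r\le k\le S_k$ and $7\log8<15$. It
follows that $\log\log A(r)\le20S_k\le G(r)$ for large $r$.

(2) \textbf{Covariant derivatives.} Since $w\,\partial_zf=0$, the only brackets of
frame fields which can be non-zero are
\begin{gather*}
[V_1,E]=-(Ew)E_5\quad\text{for }E\in\{V_2,V_3,E_5,E_6,E_7\},\\
[V_4,E_6]=2V_4,\qquad[E_i,E_7]=-(E_i\log f)E_7\quad\text{for }i=5,6 .
\end{gather*}
By Eq. (\ref{e.family}), on the support of the $k$-th term of $w$ we have
\begin{gather*}
|V_2w|\vee|V_3w|\le\sup|\nabla'\eta|,\qquad|E_5w|\le\sup|\chi'|,\\
|E_6w|\le2S_k8^{-S_k},\qquad|E_7w|\le\sup|\varrho'|.
\end{gather*}
So every bracket with an entry $V_i$ is bounded, and the remaining brackets are
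orthogonal to all of the $V_i$. For frame fields $E$ and $F$, Koszul's formula
reads
\begin{equation}
2g(\nabla_EV_i,F)=g([E,V_i],F)-g([E,F],V_i)-g([V_i,F],E). \label{e.koszul}
\end{equation}
It follows that $|\nabla V|_M<\infty$. The same formula gives
$\nabla_{V_i}V_i=0$ for $i\le3$ and $\nabla_{V_4}V_4=-2E_6$. So the It\^{o}
equation without drift is Eq. (\ref{e.sde}) with $Z=\partial_\theta$.

(3) \textbf{Failure of strong completeness.} Start the equation at
$(x,y,z,\theta,p)=(0,0,k_0,0,p)$ with $p\in[0,1/3]$ rational. Then $p$ stays
constant, $\theta_t=t$, and $x_t=(B^1_t,B^2_t,B^3_t)$. Write $X_k$ for the integral
of Lemma \ref{lem.link} with $\alpha=\alpha_k$. If
$\lambda_kp-i\in[1/3,2/3]$, then on $[t_k,t_{k+1}]$ the coordinate $z$ follows the
single field $\chi(z-k)\partial_z$, driven by a scalar semimartingale with total
increment $X_k(\omega_{k,i})$. So $z_{t_{k+1}}$ is the image of $z_{t_k}$ under the
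flow of this field for the time $X_k(\omega_{k,i})$. In particular,
\begin{equation}
z_{t_{k+1}}=z_{t_k}+X_k(\omega_{k,i}) \label{e.step}
\end{equation}
provided that $z_{t_k}$ and the right side both lie in $[k-1/2,k+3/2]$.

With probability at least $1-\sum_{k\ge k_0}2^{-k}\ge1/2$, the conclusion of Lemma
\ref{lem.link} holds for every $k$. On this event we construct nested intervals
$P_k$ of length $1/(3\lambda_{k-1})$ such that $z_{t_k}$ takes the same value for
all rational $p\in P_k$, and this value is within $1/4$ of $k$.

Take $P_{k_0}:=[0,1/3]$. Given $P_k$, choose $\omega\in\mathcal F_{S_k}$ such that
$X_k(\omega)$ is within $1/4$ of $k+1-z_{t_k}$. The interval $\lambda_kP_k$ has
length $2K_k$, so it contains an interval $[i,i+1]$ with $\omega_{k,i}=\omega$. By
Eq. (\ref{e.step}), we may take $P_{k+1}:=\lambda_k^{-1}[i+1/3,i+2/3]$.

Thus, with probability at least $1/2$, the coordinate $z_t$ is unbounded as $t$
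ranges over $[0,1]$ and $p$ over the rationals in $[0,1/3]$. A jointly continuous
version of the solution would be bounded on this set. So the equation is not
strongly complete.
\end{proof}

\section{Proofs of Proposition \ref{pro.frame} and Corollaries \ref{cor.ricci} and \ref{cor.cartan}}\label{sec.6}

\begin{proof}[Proof of Corollary \ref{cor.ricci}]
Let $r\ge1$, and choose $\kappa\ge1$, bounded by a polynomial in $r$, such that
$\operatorname{Ric}\ge-(n-1)\kappa^2$ on $D_{4r}$. The Bishop--Gromov inequality,
applied to a maximal $\varepsilon$-separated subset of $D_r$, gives
$\mathcal N(D_r,\varepsilon)\le Ce^{C\kappa r}\varepsilon^{-n}$ with $C=C(n)$.
Hence $\log\log A(r)=O(\log r)$, and Eq. (\ref{e.test1}) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.frame}]
By Eq. (\ref{e.koszul}) each $\nabla E_i$ is bounded, so Assumption \ref{ass.1}
holds. It remains to bound $A$. Let $E_a:=\sum_ia_iE_i$ and
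$\Psi_m(a):=e^{E_a}(m)$ for $a\in\R^n$. Eqs. (\ref{e.duhamel}) and (\ref{e.U}) do
not need compact support, and with $\lambda=0$ they show that
\[
\big|(\Psi_m)_{*a}b-E_b(\Psi_m(a))\big|\le C|a||b|\quad\text{for }|a|\le1 .
\]
So there is $\rho\in(0,1]$, independent of $m$, such that
$|b|/2\le|(\Psi_m)_{*a}b|\le2|b|$ when $|a|\le\rho$. Every curve from $m$ of length
at most $\rho/3$ then lifts through $\Psi_m$. Hence $D(m,\rho/3)$ lies in a
$2$-Lipschitz image of a Euclidean ball of radius $\rho$, and
\[
\mathcal N\big(D(m,\rho/3),\varepsilon\big)\le C\varepsilon^{-n}
\quad\text{for all }m\in M\text{ and }\varepsilon\le1 .
\]
In particular $\mathcal N(D_{r+\rho/6},\rho/6)\le C\,\mathcal N(D_r,\rho/6)$. These
two inequalities give $A(r)\le Ce^{Cr}$, so Eq. (\ref{e.test1}) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.cartan}]
Give $O(M)$ the metric in which the standard horizontal fields, together with the
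vertical fields generated by a basis of $so(n)$, are orthonormal. This metric is
complete, because the projection to $M$ is proper and does not increase lengths.
By the structure equations \cite[Chapter III]{KN}, the brackets of these fields
have coefficients which are either constants or components of the curvature
tensor. So Proposition \ref{pro.frame} applies to each component of $O(M)$.
\end{proof}

\section{Appendix: Cutoffs and Conformal Changes}\label{sec.7}

By the approximation theorem of Greene and Wu \cite[Section 2]{GW}, there is
$h\in C^\infty(M)$ with $|h-d(o,\cdot)|\le1/4$ and $|\nabla h|\le2$.

\begin{lemma}\label{lem.cutoff}
For $k\ge1$ there is a smooth function $\chi_k:M\to[0,1]$ which equals $1$ on
$D_k$, is supported in $D_{k+1}$, and satisfies $|\nabla\chi_k|\le6$.
\end{lemma}

\begin{proof}
Take $\chi_k:=\vartheta(h-k)$, where $\vartheta:\R\to[0,1]$ is smooth, equals $1$
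on $(-\infty,1/4]$, vanishes on $[3/4,\infty)$, and satisfies $|\vartheta'|\le3$.
\end{proof}

The next reduction is taken from \cite[Section 6]{Driver} and \cite{Weidner}.

\begin{lemma}\label{lem.conformal}
Let $\rho:=2+h$ and $\bar g:=\rho^{-2}g$, and mark with a bar the objects defined
by $\bar g$. Then $\bar g$ is complete, $\bar A(R)\le A(3e^{2R})$, and
\begin{equation}
1+d(o,y)\le3\big(1+d(o,m)\big)e^{2\bar d(m,y)}\quad\forall~m,y\in M.
\label{e.conf}
\end{equation}
Under Assumption \ref{ass.1}, the $\bar g$-norms of $V$, $\bar\nabla V$ and $Z$
are at most $7L$.
\end{lemma}

\begin{proof}
We have $1+d(o,\cdot)\le\rho\le3(1+d(o,\cdot))$, and $\log\rho$ is $2$-Lipschitz
for $\bar g$. This gives Eq. (\ref{e.conf}). Hence
$\bar D_R\subset D_{3e^{2R}}$, and $\bar g$ is complete. Since $\bar g\le g$, the
bound on $\bar A$ follows. For a vector field $X$ we have
$|X|_{\bar g}=|X|/\rho$ and
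\[
\bar\nabla_vX=\nabla_vX-\rho^{-1}\big[(v\rho)X+(X\rho)v-g(v,X)\nabla\rho\big].
\]
The operator norm of an endomorphism of $T_mM$ is the same for $g$ and $\bar g$.
So $|\bar\nabla X|_{\bar g}\le|\nabla X|+6|X|/\rho$ pointwise, which proves the
last assertion.
\end{proof}

\end{document}
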